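\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
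\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rigid twisted patterns in large subsets of $\bZ^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple recurrence, nilsystems, spherical configurations}
\subjclass[2020]{Primary: 37A44; Secondary: 05D10, 11B30, 37A30}

\begin{abstract}
Let $E\subset\bZ^N$ have positive upper Banach density. Bj\"orklund and Bulinski proved that, for suitable groups $\Gamma<\GL_N(\bZ)$ and every $m$, there is an integer $k$ such that any $m$ vectors in $k\bZ^N$ can be moved into a common translate of $E$, each by its own element of $\Gamma$. We show that a single element suffices: if $\Gamma$ is irreducible and its unipotents generate a Zariski dense subgroup, then there is one $k$ such that
\[
b+k\gamma F\subset E\quad\text{for some $b\in\bZ^N$ and $\gamma\in\Gamma$},
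\]
for all sets $F$ of at most $m$ points that satisfy an algebraic condition. For $\SL_N(\bZ)$, $N\geq2$, the condition always holds. For the orthogonal group of an isotropic quadratic form in $N\geq3$ variables it says that $F$ lies on a sphere, and this is also necessary. For each of our groups we determine exactly which finite sets $F$ occur in every such $E$ at all multiples of some scale. Finally, for all the groups treated by Bj\"orklund and Bulinski, with or without unipotents, we extend their theorem from $m$ vectors to all $2^m$ subset sums.
\end{abstract}

\maketitle

\section{Introduction}

Our point of departure is the main theorem of Bj\"orklund and Bulinski \cite{BB}. A set $E\subset\bZ^N$ will be called \emph{large} if its upper Banach density $d^*(E)$ is positive. By a \emph{BQ-group} we mean a non-trivial, finitely generated and strongly irreducible group $\Gamma<\GL_N(\bZ)$ with a Zariski closure that is Zariski connected, semisimple and without compact factors.

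\begin{theorem}[Theorem 1.10, \cite{BB}]\label{source}
Let $\Gamma$ be a BQ-group, let $E\subset\bZ^N$ be large and let $m\geq1$. There is $k\geq1$ such that for all $a_1,\ldots,a_m\in\bZ^N$ one can find $b\in E$ and $\gamma_1,\ldots,\gamma_m\in\Gamma$ with
\[
b+k\gamma_ja_j\in E,\quad\text{for $j=1,\ldots,m$}.
\]
Equivalently, $\Psi(k\{a_1,\ldots,a_m\})\subset\Psi(E-b)$ for all $\Gamma$-invariant functions $\Psi$.
\end{theorem}

In the theorem of Furstenberg and Katznelson \cite{FK} the dilation depends on the pattern. Here it does not, but the pattern is taken apart, since every vector is moved by a different matrix. Our main purpose is to keep the pattern in one piece, with $k$ still independent of it. A \emph{$\Gamma$-copy} of a set $F$ is a set $b+\gamma F$ with $b\in\bZ^N$ and $\gamma\in\Gamma$. All patterns $F$ below are finite and non-empty. We describe three applications before stating the general results.

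\subsection{Spherical sets}
Let $Q$ be a non-degenerate integral quadratic form on $\bZ^N$. It is \emph{isotropic} if it vanishes at some non-zero integer vector. This is the case for $x^2+y^2-z^2$ and, by Meyer's theorem, for every indefinite form in five or more variables. We say that $F$ is \emph{$Q$-spherical} if there is $o\in\bR^N$ such that $Q(f-o)$ is the same for all $f\in F$. Every affinely independent set is $Q$-spherical.

\begin{theorem}\label{quad}
Let $Q$ be isotropic, $N\geq3$ and $\Gamma=\SO(Q)(\bZ)$.
\begin{enumerate}
\item[(i)] For every large $E\subset\bZ^N$ and $m\geq1$ there is $k\geq1$ such that $E$ contains a $\Gamma$-copy of $kF$ for every $Q$-spherical $F\subset\bZ^N$ with $|F|\leq m$.
\item[(ii)] If $F\subset\bZ^N$ is not $Q$-spherical, then there is a large set $E$ such that every $k\geq1$ has a multiple $k'\geq1$ for which $E$ contains no $\Gamma$-copy of $k'F$.
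\end{enumerate}
\end{theorem}

Theorem \ref{source} prescribes the $Q$-distances from one point to the others, whereas (i) prescribes all mutual distances. For the Euclidean form, Magyar \cite{Mag} found dilates of $r$-dimensional simplices in large sets when $N>2r+4$. In Theorem \ref{quad} the pattern may span the whole space and have arbitrarily many points. Part (ii) adapts a well-known obstruction from Euclidean Ramsey theory \cite{EGMRSS,Bou}; the new point is that no other obstruction exists.

\subsection{Unimodular copies and lattice polytopes}
For the special linear group there is no restriction on the pattern.

\begin{theorem}\label{sl}
Let $N\geq2$, and let $\Gamma$ be a Zariski dense subgroup of $\SL_N(\bZ)$, or of $\Sp_N(\bZ)$ with $N$ even, that contains a non-trivial unipotent. For every large $E\subset\bZ^N$ and $m\geq1$ there is $k\geq1$ such that $E$ contains a $\Gamma$-copy of $kF$ for \emph{every} $F\subset\bZ^N$ with $|F|\leq m$.
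\end{theorem}

In particular, for every lattice polytope $P$ with at most $m$ vertices, some polytope with vertices in $E$ has the Ehrhart polynomial of $kP$.

The closest earlier result is due to Bj\"orklund, Cullman and Fish \cite[Theorem 1.6]{BCF}, who build on \cite{BjF}. They treat $\Gamma=\SL_N(\bZ)$ and $F=\{0,v_1,\ldots,v_N\}$ with linearly independent $v_i$. Cullman and Skinner \cite{CuS} have since bounded $k$ in terms of $d^*(E)$ for such simplices of bounded volume. The argument for simplices uses shears that move the $v_i$ one at a time, and these are not available when the points of $F$ are affinely dependent.

\subsection{Tuples of matrices}
Let $\mathfrak{sl}_d(\bZ)$ and $\Sym_d(\bZ)$ be the groups of traceless and of symmetric integer $d\times d$ matrices.

\begin{theorem}\label{mat}
Let $d\geq2$ and let $E\subset\mathfrak{sl}_d(\bZ)$ be large. There is $k\geq1$ such that for all linearly independent $a_1,\ldots,a_r\in\mathfrak{sl}_d(\bZ)$ one can find $b\in E$ and $g\in\SL_d(\bZ)$ with
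\[
b+k\,ga_jg^{-1}\in E,\quad\text{for $j=1,\ldots,r$}.
\]
The same holds in $\Sym_d(\bZ)$, with $ga_jg^t$ in place of $ga_jg^{-1}$.
\end{theorem}

Thus one can prescribe the characteristic polynomial, respectively the determinant, on the whole linear span of the $ka_j$. Theorems 1.4 and 1.7 in \cite{BB} prescribe it at each $ka_j$ separately.

\subsection{Admissible patterns in large sets}
The three applications are governed by the following two notions.

\begin{definition}
Let $N\geq2$. We call $\Gamma<\GL_N(\bZ)$ a \emph{U-group} if it acts irreducibly on $\bQ^N$ and its unipotent elements generate a Zariski dense subgroup of $\Gamma$.
\end{definition}

\begin{definition}
A \emph{relation} of $F$ is a family $(P_f)_{f\in F}$ of real polynomials on $\bR^N$, all vanishing at $0$, such that for some constant $c$,
\begin{equation}\label{relation}
\sum_{f\in F}P_f(x+\gamma f)=c,\quad\text{for all $x\in\bR^N$ and $\gamma\in\Gamma$}.
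\end{equation}
We call $c$ its \emph{value}. A relation is \emph{homogeneous} if the $P_f$ are homogeneous of a common degree. We say that $F$ is
\begin{itemize}
\item \emph{free} if it has no non-zero relation;
\item \emph{admissible} if all its relations have value $0$;
\item \emph{weakly admissible} if all its homogeneous relations have value $0$.
\end{itemize}
\end{definition}

Each of these properties implies the next. Our main result reads as follows.

\begin{theorem}\label{general}
Let $E\subset\bZ^N$ be large and let $m\geq1$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is a BQ-group, there is $k\geq1$ such that for all $a_1,\ldots,a_m\in\bZ^N$ one can find $b\in E$ and $\gamma_1,\ldots,\gamma_m\in\Gamma$ with
\[
b+k\sum_{j\in J}\gamma_ja_j\in E,\quad\text{for all $J\subset\{1,\ldots,m\}$}.
\]
If $E$ is an aperiodic Bohr set in the sense of \cite{BB}, one can take $k=1$.
\item[(ii)] If $\Gamma$ is a U-group, there is $k\geq1$ such that for all admissible $F_1,\ldots,F_m\subset\bZ^N$ with at most $m$ points each, one can find $b\in\bZ^N$ and $\gamma_1,\ldots,\gamma_m\in\Gamma$ with
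\[
b+k(\gamma_1F_1+\cdots+\gamma_mF_m)\subset E.
\]
In particular, $E$ contains a $\Gamma$-copy of $kF$ for every admissible $F$ with $|F|\leq m$.
\end{enumerate}
\end{theorem}

Part (i) has the hypotheses of Theorem \ref{source}, and reduces to it if only sets $J$ with $|J|\leq1$ are kept. Part (ii) is the deeper statement. We do not know whether it holds for BQ-groups without unipotents, such as the orthogonal groups of anisotropic indefinite forms in three or four variables.

If $k$ may depend on the shape of the pattern but not on its scale, we obtain a complete classification.

\begin{theorem}\label{class}
For a U-group $\Gamma$ and a finite set $F\subset\bZ^N$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every large $E\subset\bZ^N$ there is $k\geq1$ such that $E$ contains a $\Gamma$-copy of $k'F$ for every positive multiple $k'$ of $k$.
\item[(b)] $F$ is weakly admissible.
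\end{enumerate}
\end{theorem}

The next proposition is proved in Appendix I.

\begin{proposition}\label{examples}
Let $\Gamma$ be a U-group.
\begin{enumerate}
\item[(i)] If $\Gamma$ is irreducible on $\bC^N$, then every affinely independent set is free.
\item[(ii)] If all $\Gamma$-invariant polynomials are constant, then every finite set is admissible.
\item[(iii)] If $N\geq3$ and $\Gamma$ is Zariski dense in $\SO(Q)$, then $Q$-spherical sets are admissible, and no other sets are weakly admissible.
\end{enumerate}
\end{proposition}

In Appendix II we check its hypotheses for the groups in Theorems \ref{quad}, \ref{sl} and \ref{mat}. These three theorems then follow from Theorems \ref{general} and \ref{class}.

\begin{remark}
Already for $\Gamma=\SL_N(\bZ)$, the integer $k$ in Theorem \ref{general}(ii) must depend on $m$, and it cannot be bounded in terms of $m$ and $d^*(E)$. For the first claim, let $E$ be the set of primitive vectors and let $F=\{1,\ldots,p\}^N$ for a prime $p\nmid k$. Every copy of $kF$ meets $p\bZ^N$, so it is not contained in $E$. For the second claim (compare \cite[Example 1.2]{CuS}), let $E$ consist of the vectors with all coordinates in $[0,2^j)$ modulo $2^{j+1}$. Then $d^*(E)=2^{-N}$ and $E-E$ misses $2^j\bZ^N\setminus2^{j+1}\bZ^N$, so two-point patterns force $2^{j+1}\mid k$.
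\end{remark}

\subsection{Rigid multiple recurrence}
A \emph{$\bZ^N$-space} is a standard probability space $(X,\nu)$ with a measure-preserving action $(T^v)_{v\in\bZ^N}$. Its \emph{rational spectrum is trivial} if no non-trivial character of finite order is an eigenvalue. We write $T^v\varphi=\varphi\circ T^v$ and
\[
B_S=\bigcap_{v\in S}T^{-v}B,\quad\text{for $B\subset X$ and finite $S\subset\bZ^N$}.
\]

\begin{theorem}\label{main}
Let $(X,\nu)$ be an ergodic $\bZ^N$-space, let $\nu(B)>0$, and fix $m\geq1$ and $\eps>0$. Assume that $\Gamma$ is a BQ-group in \textup{(i)} and a U-group in \textup{(ii)--(iv)}.
\begin{enumerate}
\item[(i)] There is $k\geq1$ such that for all $a_1,\ldots,a_m\in k\bZ^N$ there are $\gamma_j\in\Gamma$ with $\nu(B_S)\geq\nu(B)^{2^m}-\eps$, where $S=\{0,\gamma_1a_1\}+\cdots+\{0,\gamma_ma_m\}$.
\item[(ii)] There is $k\geq1$ such that for all admissible $F_1,\ldots,F_m$ with $|F_j|\leq m$ there are $\gamma_j\in\Gamma$ with $\nu(B_{k(\gamma_1F_1+\cdots+\gamma_mF_m)})>0$.
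\item[(iii)] There is $k\geq1$ such that for every free $F$ with $|F|\leq m$ there is $\gamma\in\Gamma$ with $\nu(B_{k\gamma F})\geq\nu(B)^{|F|}-\eps$.
\item[(iv)] For every weakly admissible $F$ there is $k\geq1$ such that for every positive multiple $k'$ of $k$ there is $\gamma\in\Gamma$ with $\nu(B_{k'\gamma F})>0$.
\end{enumerate}
If the rational spectrum is trivial, one can take $k=1$ in \textup{(i)} and \textup{(iii)}.
\end{theorem}

Bernoulli shifts show that the main term in (iii) is best possible.

\subsection{Proofs of Theorems \ref{general} and \ref{class} using Theorem \ref{main}}
By Furstenberg's correspondence principle, for every large $E$ there are an ergodic $\bZ^N$-space and a set $B$ with $\nu(B)=d^*(E)$ such that
\[
d^*\Big(\bigcap_{v\in S}(E-v)\Big)\geq\nu(B_S),\quad\text{for all finite $S\subset\bZ^N$}.
\]
For an aperiodic Bohr set the space can be chosen with trivial rational spectrum; see \cite[Appendix I]{BB}. Thus $E$ contains a translate of $S$ whenever $\nu(B_S)>0$. This gives Theorem \ref{general} and the implication (b)$\Rightarrow$(a) in Theorem \ref{class}.

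Conversely, suppose that $F$ has a homogeneous relation of degree $d$ and value $c\neq0$. Then $d\geq1$. Since \eqref{relation} is a rational linear system in the coefficients, we may take the coefficients and $c$ to be integers. Fix an irrational $\alpha$, let $\|\cdot\|$ denote the distance to $\bZ$, and put
\[
E=\Big\{x\in\bZ^N:\|\alpha P_f(x)\|<\frac1{4|F|}\text{ for all }f\in F\Big\}.
\]
By Weyl's theorem, $(\alpha P_f(x))_{f\in F}$ is equidistributed in the subtorus annihilated by the integer vectors $(n_f)$ with $\sum_fn_fP_f=0$. Hence $E$ is large. If $t\geq1$ and $b+t\gamma F\subset E$, then
\[
\sum_fP_f(b+t\gamma f)=t^d\sum_fP_f(b/t+\gamma f)=ct^d,
\]
so $\|\alpha ct^d\|<1/4$. By Weyl's theorem again, this inequality fails for some positive multiple $t$ of any given $k$. So (a) fails. \qed

\subsection{Polynomial averages and nilsystems}
Part (i) of Theorem \ref{main} is proved in Section \ref{cubes}. For the other parts we average over a polynomial family in $\Gamma$. The use of products of unipotents for this purpose is due to Bulinski and Fish \cite{BF1}, who in \cite{BF2} also obtained bounds on $k$ in terms of the density for certain two-point patterns.

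\begin{lemma}\label{param}
For every U-group $\Gamma$ there is a map $\theta:\bZ^r\to\Gamma$ with Zariski dense image, whose matrix entries are polynomials with integer coefficients.
\end{lemma}

\begin{proof}
If $u_1,\ldots,u_r\in\Gamma$ are unipotent, then $\theta(n)=u_1^{n_1}\cdots u_r^{n_r}$ is polynomial, so the Zariski closure $V$ of its image is irreducible. Choose $r$ and the $u_i$ to maximize $\dim V$. For a unipotent $u\in\Gamma$, the closure of the image of $(t,n)\mapsto u^t\theta(n)$ is irreducible and contains $V$, so it equals $V$. Thus $uV\subset V$. As $V$ contains the identity, it contains the group generated by the unipotents, and hence $\Gamma$. Replacing $n$ by $N!\,n$ makes the coefficients integral and does not change $V$.
\end{proof}

We fix such a $\theta$. Given $F_1,\ldots,F_\ell\subset\bZ^N$, let $\Omega=F_1\times\cdots\times F_\ell$ and
\begin{equation}\label{pomega}
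p_\omega(n)=\sum_{j=1}^\ell\theta(n_j)\omega_j,\quad\text{for $\omega\in\Omega$ and $n=(n_1,\ldots,n_\ell)\in(\bZ^r)^\ell$}.
\end{equation}
Since $\Gamma$ fixes no non-zero integer vector, $p_\omega-p_{\omega'}$ is non-constant for $\omega\neq\omega'$. We write $\bE_{|n|\leq R}$ for the average over the integer vectors with all coordinates in $[-R,R]$.

A \emph{nilsystem} is a quotient $Y$ of a nilpotent Lie group $L$ by a discrete cocompact subgroup, with its Haar measure, on which $\bZ^N$ acts through a homomorphism to $L$. We denote by $\cZ_s$ the Host--Kra factor of order $s$; its definition is recalled in Section \ref{secfactor}. The \emph{structure theorem} states that, in an ergodic $\bZ^N$-space, $\cZ_s$ is generated by an increasing sequence of factors isomorphic to nilsystems. It is due to Host and Kra \cite{HK} for $N=1$ and to Griesmer \cite{Gri} in general; see also \cite{CS}.

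We shall prove two technical results. The first says that one Host--Kra factor controls a polynomial average once the polynomials have been moved by a suitable element of $\Gamma$.

\begin{theorem}\label{factor}
Let $\Gamma$ be a U-group. For every $M$ there is $s=s(N,M)$ with the following property. Let $(p_\omega)$ be a family of at most $M$ polynomial maps into $\bZ^N$, of degree at most $M$ and in at most $M$ integer variables, whose pairwise differences are non-constant. Let $(X,\nu)$ be a $\bZ^N$-space, let $B\subset X$ be measurable and let $\varphi=\bE(1_B\,|\,\cZ_s)$. Then
\[
\inf_{\gamma\in\Gamma}\ \limsup_{R\to\infty}\Big|\bE_{|n|\leq R}\int_X\Big(\prod_\omega T^{\gamma p_\omega(n)}1_B-\prod_\omega T^{\gamma p_\omega(n)}\varphi\Big)d\nu\Big|=0.
\]
\end{theorem}

The proof rests on the concatenation theorem of Tao and Ziegler \cite{TZ}. Fr\k{a}czyk and Machado \cite{FM} have earlier combined unipotents with concatenation to reach the Host--Kra factors, in their study of $\operatorname{ASL}_N(\bZ)$-invariant random sets.

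For the maps \eqref{pomega} and a measurable function $0\leq\varphi\leq1$ on a $\bZ^N$-space, put
\[
I_k(\varphi)=\inf_{\gamma\in\Gamma}\ \liminf_{R\to\infty}\ \bE_{|n|\leq R}\int\prod_{\omega\in\Omega}T^{k\gamma p_\omega(n)}\varphi\,d\nu.
\]

\begin{theorem}\label{nil}
Let $\Gamma$ be a U-group and $Y$ an ergodic nilsystem. Let $k_0$ be the least positive integer such that $k_0\bZ^N$ preserves every connected component of $Y$.
\begin{enumerate}
\item[(a)] There is $k_1\geq1$, depending only on $Y$, such that $I_{k_1}(1_A)>0$ whenever $F_1,\ldots,F_\ell$ are admissible and $A\subset Y$ has positive measure.
\item[(b)] If $\ell=1$ and $F_1$ is free, then $I_{k_0}(\varphi)\geq(\int\varphi)^{|F_1|}$ for all measurable $\varphi:Y\to[0,1]$.
\item[(c)] If $\ell=1$, $F_1$ is weakly admissible and $A\subset Y$ has positive measure, then $I_{k_1t}(1_A)>0$ for all sufficiently large integers $t$.
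\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}(ii)--(iv) using Theorems \ref{factor} and \ref{nil}}
In (iv) we may assume that $m\geq|F|$. Let $M=\max(m^m,rm,\deg\theta)$, let $s=s(N,M)$, and put $\varphi=\bE(1_B\,|\,\cZ_s)$. For every $k$, Theorem \ref{factor} applies to the maps $kp_\omega$ as long as $\ell\leq m$ and $|F_j|\leq m$. Since $\gamma\theta(n_j)\in\Gamma$, it gives
\begin{equation}\label{reduce}
\sup_{\gamma_1,\ldots,\gamma_\ell\in\Gamma}\nu\big(B_{k(\gamma_1F_1+\cdots+\gamma_\ell F_\ell)}\big)\geq I_k(\varphi).
\end{equation}

For (iii), use the structure theorem to find a nilsystem factor $Y$ such that $\|\varphi-\bE(\varphi\,|\,Y)\|_1<\eps/(2M)$. Theorem \ref{nil}(b) then yields $I_{k_0}(\varphi)\geq\nu(B)^{|F|}-\eps/2$ for all free $F$ with $|F|\leq m$. The set of components of $Y$ is a finite factor of $X$, so $k_0=1$ if the rational spectrum is trivial.

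For (ii) and (iv) we pass to a nilsystem by the argument used for inverse limits in \cite{FKO}. The set $C=\{\varphi\geq\nu(B)\}$ lies in $\cZ_s$ and has positive measure. By martingale convergence, there is a nilsystem factor $Y$ for which
\[
A=\Big\{\bE(1_C\,|\,Y)>1-\frac1{2M}\Big\}
\]
has positive measure. If $|S|\leq M$ and $v\in S$, then $A_S$ is a $Y$-measurable subset of $T^{-v}A$, so $\nu(A_S\setminus T^{-v}C)\leq\nu(A_S)/(2M)$. Hence $\nu(C_S)\geq\nu(A_S)/2$, and
\[
I_k(\varphi)\geq\tfrac12\,\nu(B)^M I_k(1_A),\quad\text{for all $k$}.
\]
The factor $Y$ was chosen without reference to $F_1,\ldots,F_m$. So (ii) follows from \eqref{reduce} and Theorem \ref{nil}(a), with $k=k_1$. Likewise (iv) follows from Theorem \ref{nil}(c), with $k=k_1t$ for a large $t$. \qed

\section{Proof of Theorem \ref{factor}}\label{secfactor}

Let $\cW=(W_1,\ldots,W_d)$ be a list of subgroups of $\bZ^N$. The box seminorm of a real function $\psi\in L^\infty(X)$ is defined by
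\begin{equation}\label{box}
\|\psi\|_{\cW}^{2^d}=\bE_{h_1\in W_1}\cdots\bE_{h_d\in W_d}\int_X\prod_{J\subset\{1,\ldots,d\}}T^{\sum_{j\in J}h_j}\psi\,d\nu,
\end{equation}
where each $\bE$ is a limit along a F{\o}lner sequence. We use the following standard facts from \cite{Host,TZ}. The seminorm does not depend on the order of the list, and does not decrease when the list is extended. If the $2^d$ copies of $\psi$ in \eqref{box} are replaced by different functions, the result is bounded by the product of their seminorms. There is a factor $\cZ_\cW$, with conditional expectation $\Pi_\cW$, such that $\|\psi\|_\cW=0$ if and only if $\Pi_\cW\psi=0$. The factor $\cZ_s$ corresponds to $s+1$ copies of $\bZ^N$.

We need two deeper results.

\begin{theorem}[Theorem 2.5, \cite{DFKS}]\label{pet}
Let $q_1,\ldots,q_M:\bZ^e\to\bZ^N$ be polynomial maps of degree at most $K$, put $q_0=0$, and assume that $q_i-q_j$ is non-constant for $0\leq i<j\leq M$. Let $W_{ij}$ be the group of integer points in the span of the coefficients of the monomials of top degree in $q_i-q_j$. There is $D=D(N,M,K,e)$ such that, for bounded functions $\psi_1,\ldots,\psi_M$ on any $\bZ^N$-space,
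\[
\lim_{R\to\infty}\bE_{|z|\leq R}\prod_{j=1}^MT^{q_j(z)}\psi_j=0\quad\text{in $L^2$},
\]
provided that for some $i$ we have $\Pi_{\cW_i}\psi_i=0$, where $\cW_i$ consists of $D$ copies of each $W_{ij}$ with $0\leq j\leq M$ and $j\neq i$.
\end{theorem}

\begin{theorem}[Theorem 1.16, \cite{TZ}]\label{concat}
A bounded function which is measurable with respect to both $\cZ_{(W_i)_i}$ and $\cZ_{(W'_j)_j}$ is measurable with respect to $\cZ_{(W_i+W'_j)_{i,j}}$.
\end{theorem}

The groups $W_{ij}$ may have rank one, in which case the factors in Theorem \ref{pet} need not resemble nilsystems. The next lemma, a variant of the Bessel inequality in \cite{TZ}, removes this difficulty.

\begin{lemma}\label{bessel}
Let $\cW$ be a list of $d\geq2$ non-zero subgroups, let $s\geq d^N$, and let $\psi$ be a bounded real function with $\bE(\psi\,|\,\cZ_s)=0$. Then $\inf_{\gamma\in\Gamma}\|\Pi_{\gamma\cW}\psi\|_2=0$.
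\end{lemma}

\begin{proof}
We make two preliminary observations. First, any two operators $\Pi_{\cW'}$ and $\Pi_{\cW''}$ commute. Indeed, suppose that $\|\phi\|_{\cW'}=0$. In the formula \eqref{box} for $\|\Pi_{\cW''}\phi\|_{\cW'}$, the factor with $J=\emptyset$ can be replaced by $\phi$, as all other factors are $\cZ_{\cW''}$-measurable. Hence this seminorm vanishes. So the self-adjoint operator $\Pi_{\cW''}$ preserves $\ker\Pi_{\cW'}$, which proves the claim.

Secondly, $\Pi_{\cW'}\psi=0$ if $\cW'$ is a list of $d^N$ subgroups of finite index. Indeed, for a list of length at least two, the outermost average in \eqref{box} has non-negative terms. It is therefore at most the index of the first subgroup times the same average over $\bZ^N$. By symmetry we can replace all the subgroups by $\bZ^N$ in turn, and the resulting seminorm of $\psi$ is zero.

Now pick non-zero vectors $w_l\in W_l$. For a non-zero rational linear form $\lambda$, the polynomial $n\mapsto\lambda(\theta(n)w_l)$ is non-zero, by irreducibility and Lemma \ref{param}. So, given finitely many proper subspaces of $\bQ^N$, some $\gamma\in\Gamma$ moves all the $w_l$ outside their union. Choose $\gamma_1,\gamma_2,\ldots$ recursively so that no $\gamma_iw_l$ lies in the span of fewer than $N$ of the vectors $\gamma_jw_{l'}$ with $j<i$. Then
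\[
\gamma_{i_1}W_{l_1}+\cdots+\gamma_{i_N}W_{l_N}
\]
has finite index in $\bZ^N$ for all $i_1<\cdots<i_N$ and all $l_1,\ldots,l_N$.

Let $\Pi_i=\Pi_{\gamma_i\cW}$. For $i_1<\cdots<i_N$, the product $\Pi=\Pi_{i_1}\cdots\Pi_{i_N}$ is an orthogonal projection, and $\Pi\psi$ is measurable with respect to each of the $N$ factors. By Theorem \ref{concat}, it is $\cZ_{\cW'}$-measurable for a list $\cW'$ of $d^N$ subgroups of finite index. Hence $\|\Pi\psi\|_2^2=\langle\psi,\Pi\psi\rangle=0$. Decompose $\psi$ into joint eigenvectors of $\Pi_1,\ldots,\Pi_n$. We have just shown that every non-zero component is fixed by at most $N-1$ of these projections. Therefore
\[
\sum_{i=1}^n\|\Pi_i\psi\|_2^2\leq(N-1)\|\psi\|_2^2,\quad\text{for all $n$},
\]
and $\|\Pi_i\psi\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Put $q_\omega(x,n)=x+p_\omega(n)$ with $x\in\bZ^N$. Replacing $p_\omega$ by $q_\omega$ does not change the integrals, and the family $(q_\omega)$ satisfies the assumptions of Theorem \ref{pet}. Let $\cW$ be a list of non-zero subgroups that contains all the lists $\cW_i$ of this family. We can take its length $d\geq2$ to depend only on $N$ and $M$. For $\gamma\in\Gamma$, the lists of the family $(\gamma q_\omega)$ are contained in $\gamma\cW$.

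Let $s=d^N$ and $\psi=1_B-\varphi$. The difference of the two products in the theorem telescopes into at most $M$ products. Each has one factor $T^{\gamma q_\omega}\psi$, and its other factors are bounded by $1$. Write $\psi=(\psi-\Pi_{\gamma\cW}\psi)+\Pi_{\gamma\cW}\psi$. By Theorem \ref{pet}, the first summand contributes nothing in the limit. So the upper limit in the theorem is at most $M\|\Pi_{\gamma\cW}\psi\|_2$, and Lemma \ref{bessel} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{nil}}

\subsection{Polynomial orbits}
Let $G$ be a connected and simply connected nilpotent Lie group with Lie algebra $\fg$, and let $\Lambda<G$ be a lattice. We recall some facts from \cite[Chapter 5]{CG}. The $\bQ$-span $\fg_\bQ$ of $\log\Lambda$ is a rational form of $\fg$, and $\log\Lambda$ contains an additive subgroup of full rank in $\fg_\bQ$. If $\fh$ is a rational subalgebra and $H=\exp\fh$, then $H\cap\Lambda$ is a lattice in $H$, and $H/(H\cap\Lambda)$ is a closed submanifold of $G/\Lambda$.

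A map $g:\bZ^e\to G$ is \emph{polynomial} if $\log g$ is. A \emph{horizontal character} is a continuous homomorphism $\chi:G\to\bR$ with $\chi(\Lambda)\subset\bZ$. If $\chi\neq0$, then $\chi\circ\exp$ is a rational linear form whose kernel is a proper rational subalgebra. We call a real polynomial \emph{irrational} if one of its non-constant coefficients is irrational.

\begin{theorem}[Leibman \cite{Lei}; Green--Tao \cite{GT}]\label{equi}
\leavevmode
\begin{enumerate}
\item[(a)] For every polynomial $g:\bZ^e\to G$ there is a probability measure $\lambda_g$ on $G/\Lambda$ for which $g(z)\Lambda$ is equidistributed along every F{\o}lner sequence. If $\chi\circ g$ is irrational for all horizontal characters $\chi\neq0$, then $\lambda_g$ is the Haar measure.
\item[(b)] Let $g_1,g_2,\ldots:\bZ^e\to G$ be polynomial maps of bounded degree. Suppose that, for each horizontal character $\chi\neq0$, the polynomial $\chi\circ g_t$ is irrational for all but finitely many $t$. Then $\lambda_{g_t}$ converges weakly to the Haar measure.
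\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is needed only for Theorem \ref{nil}(c). It is a limiting form of \cite[Theorem 8.6]{GT}, for boxes with equal sides as in the erratum. According to that theorem, if $g_t\Lambda$ is not $\delta$-equidistributed on $\{1,\ldots,R\}^e$, then for some $\chi\neq0$ in a finite set, the non-constant coefficients of $\chi\circ g_t$ in the binomial basis lie within $O(1/R)$ of integers. The finite set and the implied constant do not depend on $t$ or $R$. If this happens for arbitrarily large $R$, then $\chi\circ g_t$ fails to be irrational for some $\chi$ in the finite set. That is possible for only finitely many $t$.
\end{remark}

Let $Y$, $L$ and $k_0$ be as in Theorem \ref{nil}. Fix a component $Y_0$ of $Y$, with normalized Haar measure $\nu_0$, and a point $y_0\in Y_0$. From now on, $G$ is the universal cover of the identity component of $L$. It acts transitively on $Y_0$, so $Y_0=G/\Lambda$, where $\Lambda$ is the stabilizer of $y_0$. The following lemma is standard.

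\begin{lemma}\label{orbit}
There is a polynomial map $g:\bZ^N\to G$ with $g(0)=1$ and $T^{k_0v}y_0=g(v)\Lambda$. For every $q\geq1$, the sequence $g(qv)\Lambda$ is equidistributed in $(Y_0,\nu_0)$.
\end{lemma}

\begin{proof}
The element of $L$ that induces $T^{k_0e_i}$ is the product of an element of the identity component and an element that fixes $y_0$. Hence $T^{k_0e_i}(z\Lambda)=S_i(z)\Lambda$, where $S_i(z)=h_i\alpha_i(z)$, with $h_i\in G$ and with $\alpha_i$ induced by a conjugation in $L$. As $L$ is nilpotent, $\alpha_i$ is unipotent. Computing in the nilpotent group $G\rtimes\{\alpha_i^t:t\in\bR\}$, we see that $S_i^t(z)=(h_i\alpha_i)^tz\alpha_i^{-t}$ is polynomial in $t$ and $\log z$. Take $g(v)=S_1^{v_1}\cdots S_N^{v_N}(1)$.

Nilsystems are distal, so they are partitioned into minimal sets. Being ergodic, $Y$ is minimal. The minimal sets of $qk_0\bZ^N$ are therefore finite in number, hence open, and so they are the components of $Y$. Thus $g(qv)\Lambda$ is dense in $Y_0$. For $\chi\neq0$ it follows that $\chi(g(qv))$ is dense modulo $1$, hence irrational, and Theorem \ref{equi}(a) applies.
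\end{proof}

\subsection{Removing the rational part}
We now choose $k_1$. Fix a $\bQ$-linear subspace $\bI\subset\bR$ with $\bR=\bQ\oplus\bI$. Let $\fg_\bI$ be the set of vectors whose coordinates in a basis of $\fg_\bQ$ lie in $\bI$. The purpose of $\bI$ is that
\begin{equation}\label{irr}
\text{\emph{every non-constant polynomial with coefficients in $\bI$ is irrational,}}
\end{equation}
while polynomials with coefficients in $\bI$ are stable under rational linear combinations and under polynomial substitutions with integer coefficients. The next lemma is an exact counterpart of the factorization theorems of Green and Tao \cite{GT} and of Altman \cite{Alt}; the idea of imposing irrationality linearly, in the Lie algebra, appears in \cite{Alt}.

\begin{lemma}\label{split}
There are a multiple $k_1$ of $k_0$ and a polynomial map $\xi:\bZ^N\to\fg$, with coefficients in $\fg_\bI$ and $\xi(0)=0$, such that $T^{k_1v}y_0=\exp(\xi(v))\Lambda$ for all $v\in\bZ^N$.
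\end{lemma}

\begin{proof}
Let $\fg=\fg_1\supset\fg_2\supset\cdots$ be the lower central series, which is rational, and let $*$ be the Baker--Campbell--Hausdorff product. We claim that for each $j$ there are polynomial maps $\eta$ and $\rho$, vanishing at $0$ and with coefficients in $\fg_\bI$ and $\fg_\bQ$ respectively, such that $\zeta=\log g-\eta*\rho$ has coefficients in $\fg_j$. For $j=1$ take $\eta=\rho=0$. Given the claim for $j$, write $\zeta=\zeta'+\zeta''$ with coefficients in $\fg_j\cap\fg_\bI$ and $\fg_j\cap\fg_\bQ$. Since $\fg_j$ is central modulo $\fg_{j+1}$,
\[
(\eta+\zeta')*(\rho+\zeta'')\equiv\eta*\rho+\zeta=\log g\pmod{\fg_{j+1}},
\]
which is the claim for $j+1$. For large $j$ we get $g=\exp(\eta)\exp(\rho)$. As $\rho$ is rational and $\rho(0)=0$, there is $q\geq1$ with $\exp\rho(qv)\in\Lambda$ for all $v$. Put $k_1=qk_0$ and $\xi(v)=\eta(qv)$.
\end{proof}

Every multiple of $k_1$ has the same property, so we may use one $k_1$ for all components of $Y$. It depends only on $Y$.

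\subsection{The limit measures}
For a multiple $k$ of $k_0$ and $\gamma\in\Gamma$, let $\lambda_{k,\gamma}$ be the measure on $Y_0^\Omega$ that Theorem \ref{equi}(a) attaches to the polynomial orbit
\[
(x,n)\mapsto\big(T^{k(x+\gamma p_\omega(n))}y_0\big)_{\omega\in\Omega},\qquad(x,n)\in\bZ^N\times(\bZ^r)^\ell.
\]
We claim that for bounded Borel functions $\varphi_\omega$ on $Y_0$,
\begin{equation}\label{limit}
\lim_{R\to\infty}\bE_{|n|\leq R}\int_{Y_0}\prod_\omega T^{k\gamma p_\omega(n)}\varphi_\omega\,d\nu_0=\int\bigotimes_\omega\varphi_\omega\,d\lambda_{k,\gamma}.
\end{equation}
For continuous functions, Lemma \ref{orbit} expresses each integral on the left as a limit of averages over the points $T^{kx}y_0$. So \eqref{limit} follows by using F{\o}lner sets $\{|x|\leq R',\,|n|\leq R\}$ with $R'$ sufficiently large in terms of $R$. In particular, all marginals of $\lambda_{k,\gamma}$ equal $\nu_0$, and the general case follows by approximation in $L^1(\nu_0)$.

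For a rational subalgebra $\fh\subset\fg^\Omega$, let $H=\exp\fh$, and let $\lambda_\fh$ be the Haar measure of $H/(H\cap\Lambda^\Omega)\subset Y_0^\Omega$.

\begin{lemma}\label{positive}
Suppose that $(\xi(x),\ldots,\xi(x))\in\fh$ for all $x\in\bZ^N$. Then $\lambda_\fh(A^\Omega)>0$ for every Borel set $A\subset Y_0$ of positive measure.
\end{lemma}

\begin{proof}
The vectors $\eta$ with $(\eta,\ldots,\eta)\in\fh$ form a rational subalgebra of $\fg$. The corresponding closed submanifold of $Y_0$ contains the dense set $\exp(\xi(\bZ^N))\Lambda$, so this subalgebra is $\fg$. Thus $H/(H\cap\Lambda^\Omega)$ contains the diagonal of $Y_0^\Omega$.

Suppose that $\lambda_\fh(A^\Omega)=0$. Since $H$ acts transitively on this manifold, the set of $h\in H$ with $h\cdot(y,\ldots,y)\in A^\Omega$ is Haar null for each $y\in Y_0$. By Fubini's theorem, $\nu_0(\bigcap_\omega h_\omega^{-1}A)=0$ for almost every $h\in H$. But this is a continuous function of $h$, and it equals $\nu_0(A)$ at the identity.
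\end{proof}

Admissibility enters through the next lemma. For the role of algebraic relations in the distribution of polynomial progressions on nilmanifolds, compare \cite{Kuca}.

\begin{lemma}\label{collapse}
Let $F_1,\ldots,F_\ell$ be admissible, and let $P_\omega$ be real polynomials such that
\[
\sum_{\omega\in\Omega}P_\omega(x+\gamma_1\omega_1+\cdots+\gamma_\ell\omega_\ell)=c,\quad\text{for all $x\in\bR^N$ and $\gamma_j\in\Gamma$}.
\]
Then $\sum_\omega P_\omega(x)=c$ for all $x$.
\end{lemma}

\begin{proof}
If $\ell=1$ and $y\in\bR^N$, the polynomials $P_\omega(\,\cdot+y)-P_\omega(y)$ form a relation with value $c-\sum_\omega P_\omega(y)$, and this value must be zero. In general, fix $\gamma_2,\ldots,\gamma_\ell$ and group the terms according to $\omega_1$. The case $\ell=1$ shows that the identity remains true when $\gamma_1$ is replaced by the zero matrix. Repeat this for $\gamma_2,\ldots,\gamma_\ell$.
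\end{proof}

\subsection{Conclusion of the proof}
For each $\gamma\in\Gamma$, the points $(x,\gamma\theta(n_1),\ldots,\gamma\theta(n_\ell))$ with integral $x$ and $n$ are Zariski dense in $\bR^N\times\Gamma^\ell$. Hence a polynomial function that is non-constant on $\bR^N\times\Gamma^\ell$ gives a non-constant polynomial in $(x,n)$ under this substitution, \emph{for every $\gamma$}. We use this in all three parts. In (a) and (c) we choose a component $Y_0$ that meets $A$ in positive measure and replace $A$ by a Borel subset of $A\cap Y_0$ of positive measure. By \eqref{limit}, it then suffices to bound $\lambda_{k,\gamma}(A^\Omega)$ from below, uniformly in $\gamma$.

\begin{proof}[Proof of \textup{(a)}]
Let $\fh$ be the smallest rational subalgebra of $\fg^\Omega$ that contains
\[
\Xi(x,\gamma_1,\ldots,\gamma_\ell)=\big(\xi(x+\gamma_1\omega_1+\cdots+\gamma_\ell\omega_\ell)\big)_{\omega\in\Omega}
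\]
for all $x\in\bZ^N$ and $\gamma_j\in\Gamma$. If a linear form $(\beta_\omega)_\omega$ on $\fg^\Omega$ vanishes on $\fh$, then Lemma \ref{collapse}, applied to $P_\omega=\beta_\omega\circ\xi$, shows that it vanishes at $(\xi(x),\ldots,\xi(x))$. So Lemma \ref{positive} gives $\lambda_\fh(A^\Omega)>0$.

It remains to prove that $\lambda_{k_1,\gamma}=\lambda_\fh$ for every $\gamma$. By Lemma \ref{split}, the measure $\lambda_{k_1,\gamma}$ is attached to the $H$-valued polynomial map
\[
(x,n)\mapsto\exp\Xi(x,\gamma\theta(n_1),\ldots,\gamma\theta(n_\ell)).
\]
Let $\chi\neq0$ be a horizontal character of $H$, and extend $\chi\circ\exp$ to a rational linear form $(\beta_\omega)_\omega$ on $\fg^\Omega$. Then
\[
\chi(\exp\Xi)=\sum_\omega(\beta_\omega\circ\xi)(x+\gamma_1\omega_1+\cdots+\gamma_\ell\omega_\ell).
\]
If this function were constant, Lemma \ref{collapse} would show that it equals $\sum_\omega\beta_\omega(\xi(0))=0$. Then $\Xi$ would take its values in the kernel of $\chi\circ\exp$, contrary to the minimality of $\fh$. So the function is non-constant. The resulting polynomial in $(x,n)$ has coefficients in $\bI$, and is irrational by \eqref{irr}. Now Theorem \ref{equi}(a) applies.
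\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Write $F=F_1$, and let $(\chi_f)_{f\in F}$ be a non-zero horizontal character of $G^F$. Split $\chi_f\circ g=P_f+P'_f$, where $P_f$ has coefficients in $\bI$ and $P'_f$ has rational coefficients. Then $P_f(0)=0$. If $\chi_f\neq0$, then $P_f\neq0$, because $g(v)\Lambda$ is dense. As $F$ is free, $\sum_fP_f(x+\gamma\theta(n)f)$ is non-constant, so $\sum_f\chi_f(g(x+\gamma\theta(n)f))$ is irrational. By Theorem \ref{equi}(a), $\lambda_{k_0,\gamma}=\nu_0^{\otimes F}$. Thus the limit \eqref{limit} with all $\varphi_\omega=\varphi$ equals $(\int\varphi\,d\nu_0)^{|F|}$. Average over the components and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Write $F=F_1$, and let $\xi=\sum_{d\geq1}\xi_d$ be the decomposition into homogeneous parts. This time let $\fh$ be the smallest rational subalgebra of $\fg^F$ that contains
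\[
\Xi_d(x,\gamma)=\big(\xi_d(x+\gamma f)\big)_{f\in F}
\]
for all $d$, $x\in\bZ^N$ and $\gamma\in\Gamma$. If $(\beta_f)_f$ vanishes on $\fh$, then $\sum_f\beta_f(\xi_d(x+f))=0$, and the terms of degree $d$ give $\sum_f\beta_f(\xi_d(x))=0$. So Lemma \ref{positive} applies again, and $\lambda_\fh(A^F)>0$.

The measure $\lambda_{k_1t,\gamma}$ is attached to the $H$-valued map $\exp\big(\sum_dt^d\,\Xi_d(x,\gamma\theta(n))\big)$. Let $\chi\neq0$ be a horizontal character of $H$, and put $R_d=\chi(\exp\Xi_d)$. By the minimality of $\fh$, some $R_d$ is not identically zero. This $R_d$ is not constant, since otherwise $F$ would have a homogeneous relation with non-zero value. Choose two points of $\bZ^N\times\Gamma$ where its values differ. For all but finitely many $t$, the values of $\sum_dt^dR_d$ differ at these points as well. For such $t$ and every $\gamma$, the polynomial $\sum_dt^dR_d(x,\gamma\theta(n))$ is irrational by \eqref{irr}.

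By Theorem \ref{equi}(b), $\lambda_{k_1t,\gamma_t}\to\lambda_\fh$ weakly for every sequence $(\gamma_t)$ in $\Gamma$. All these measures have marginals $\nu_0$. Approximating $1_A$ by continuous functions in $L^1(\nu_0)$, we get $\lambda_{k_1t,\gamma_t}(A^F)\to\lambda_\fh(A^F)$. Since the sequence was arbitrary, $\inf_\gamma\lambda_{k_1t,\gamma}(A^F)>0$ for all large $t$.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{cubes}

In this section $\Gamma$ is a BQ-group, and $\mu$ is a finitely supported probability measure whose support generates $\Gamma$ as a semigroup. Let $\bT^N$ be the dual group of $\bZ^N$. We use the following consequence of the work of Benoist and Quint \cite{BQ1,BQ3}, recorded in \cite[Lemma 2.1 and Theorem 2.2]{BB}. For $a\in\bZ^N\setminus\{0\}$ and $\chi\in\bT^N$, the limit
\[
\sigma_a(\chi)=\lim_n\frac1n\sum_{j=1}^n\sum_{\gamma\in\Gamma}\mu^{*j}(\gamma)\chi(\gamma a)
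\]
exists. It is zero if $\chi$ has infinite order. Otherwise it is the average of $\chi'(a)$ over the characters $\chi'$ in the finite $\Gamma$-orbit of $\chi$.

The next lemma expresses the equidistribution of finite orbits, which is also due to Benoist and Quint. We include a short deduction by an argument familiar from \cite{Bur}.

\begin{lemma}\label{decay}
For $a\neq0$ and $\delta>0$, only finitely many $\chi$ satisfy $|\sigma_a(\chi)|>\delta$.
\end{lemma}

\begin{proof}
Otherwise there are distinct finite orbits whose uniform measures $\lambda_n$ converge to an invariant measure $\lambda$ with $\int\chi(a)\,d\lambda(\chi)\neq0$. By invariance this integral equals $\int\sigma_a\,d\lambda$, so $\lambda$ has an atom at a character of some finite order $q$. After pushing forward by $\chi\mapsto\chi^q$ and discarding finitely many $n$, we may assume that $\lambda(\{1\})=c>0$ and $\lambda_n(\{1\})=0$.

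Let $U(r)$ be the ball of radius $r$ around $1$, which for small $r$ we identify with a ball in $\bR^N$. If $r_n\to0$ slowly enough, both $\lambda_n(U(r_n^2))$ and $\lambda_n(U(r_n^{1/2}))$ tend to $c$. For fixed $\gamma$ and large $n$, both $U(r_n)$ and its image under $\gamma$ lie between these two balls. Hence the images of $\lambda_n|_{U(r_n)}$ in projective space accumulate at a measure of mass $c$ that is invariant under the transpose of $\Gamma$. But $\Gamma$ is infinite, so it is unbounded in $\operatorname{PGL}_N(\bR)$. By Furstenberg's lemma \cite{Fur}, an unbounded strongly irreducible group preserves no non-zero finite measure on projective space.
\end{proof}

Let $c:\bZ^N\to[0,1]$ be positive definite, with spectral measure $\eta$. For $q\geq1$ and $a\neq0$, put
\begin{align*}
\cM_qc&=\lim_{R\to\infty}\bE_{|v|\leq R}\,c(qv)=\eta(\{\chi:\chi^q=1\}),\\
\cA_ac&=\lim_n\frac1n\sum_{j=1}^n\sum_{\gamma}\mu^{*j}(\gamma)c(\gamma a)=\int\sigma_a\,d\eta.
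\end{align*}
Then $\cM_qc\leq\cM_{q'}c$ whenever $q\mid q'$. Let $a\in k\bZ^N\setminus\{0\}$ and $\delta>0$. We have $\sigma_a(\chi)=1$ if $\chi^k=1$. By Lemma \ref{decay}, every sufficiently divisible multiple $K$ of $k$ has the property that $|\sigma_a(\chi)|\leq\delta$ if $\chi^K\neq1$. For such $K$, and for all $c$ as above,
\begin{equation}\label{sandwich}
2\cM_kc-\cM_Kc-\delta\leq\cA_ac\leq\cM_Kc+\delta.
\end{equation}

We apply this to the function
\[
c_m(v_1,\ldots,v_m)=\nu\big(B_{\{0,v_1\}+\cdots+\{0,v_m\}}\big),
\]
which is positive definite in each variable separately. This property passes to the remaining variables when $\cM_q$ or $\cA_a$ is applied in the last variable, since both are pointwise limits of averages. In the iterated expressions below, the $j$th operator from the left acts on $v_j$.

The numbers $u(q_1,\ldots,q_m)=\cM_{q_1}\cdots\cM_{q_m}c_m$ are non-decreasing in each $q_j$ with respect to divisibility. Let $u^*$ be their supremum. By ergodicity, applying $\cM_1$ to the last variable of $c_m$ gives $c_{m-1}^2$. So the Cauchy--Schwarz inequality and induction give
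\[
u^*\geq u(1,\ldots,1)\geq\nu(B)^{2^m}.
\]
Put $\delta=4^{-m}\eps/2$, and choose $k$ with $u(k,\ldots,k)\geq u^*-\delta$.

Let $a_1,\ldots,a_m\in k\bZ^N$. We may assume that they are non-zero, since replacing a zero vector by a non-zero one only enlarges the set $S$. Choose $K$ so that \eqref{sandwich} holds for all the $a_j$. We claim that
\[
\big|\cA_{a_1}\cdots\cA_{a_j}\cM_{q_{j+1}}\cdots\cM_{q_m}c_m-u^*\big|\leq4^j\delta,\quad\text{for $0\leq j\leq m$ and $q_i\in\{k,K\}$}.
\]
For $j=0$ this follows from the choice of $k$. To pass from $j-1$ to $j$, use \eqref{sandwich} in the variable $v_j$, and then apply the linear and order-preserving operation $\cA_{a_1}\cdots\cA_{a_{j-1}}$. The error is at most $3\cdot4^{j-1}\delta+\delta\leq4^j\delta$.

For $j=m$ we obtain $\cA_{a_1}\cdots\cA_{a_m}c_m\geq\nu(B)^{2^m}-\eps/2$. Hence $c_m(\gamma_1a_1,\ldots,\gamma_ma_m)\geq\nu(B)^{2^m}-\eps$ for some $\gamma_j\in\Gamma$, as required.

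Finally, suppose that the rational spectrum is trivial. Then for every measurable $C\subset X$ and every $a\neq0$, applying $\cA_a$ to $v\mapsto\nu(C\cap T^{-v}C)$ gives $\nu(C)^2$. As before, the Cauchy--Schwarz inequality and induction yield $\cA_{a_1}\cdots\cA_{a_m}c_m\geq\nu(B)^{2^m}$, now for all non-zero $a_j\in\bZ^N$. So $k=1$ works. \qed

\section{Appendix I: Proof of Proposition \ref{examples}}

The definition of a relation makes sense for finite subsets of $\bR^N$. Translating $F$ does not affect its relations or their values, because $x+\gamma(f-o)=(x-\gamma o)+\gamma f$.

\subsection{Simplices}
We may assume that $0\in F$ and that the other points of $F$ are linearly independent. Suppose that $(P_f)$ is a non-zero relation. Let $d\geq1$ be the largest degree that occurs, and let $P_f^{(d)}$ be the part of degree $d$ of $P_f$. The terms of degrees $d$ and $d-1$ in \eqref{relation} show that $\sum_fP_f^{(d)}=0$, and that the sum of directional derivatives $\sum_f\partial_{\gamma f}P_f^{(d)}$ does not depend on $\gamma$.

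By Burnside's theorem, $\Gamma$ spans the full matrix algebra. The differences $\gamma-\gamma'$ span a non-zero two-sided ideal, so they span the full matrix algebra too. Thus $\sum_f\partial_{Af}P_f^{(d)}=0$ for every matrix $A$. The vectors $Af$ with $f\neq0$ can be chosen freely, so $P_f^{(d)}=0$ for $f\neq0$, and then also for $f=0$. This contradiction proves (i).

\subsection{Reduction to invariants}
The Zariski closure of a U-group is reductive, since the fixed space of its unipotent radical is non-zero, rational and invariant. So the polynomials of degree at most $d$ form a semisimple $\Gamma$-module. By the double centralizer theorem, the equivariant projection onto the invariants is given by a finite sum
\begin{equation}\label{reynolds}
P^\natural=\sum_ic_i\,P\circ\gamma_i,\quad\text{with $c_i\in\bR$ and $\gamma_i\in\Gamma$}.
\end{equation}
Taking $P=1$ shows that $\sum_ic_i=1$, so $P^\natural(0)=P(0)$. If we evaluate \eqref{relation} at $(\gamma_ix,\gamma_i)$ and sum with the weights $c_i$, we get
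\begin{equation}\label{invariant}
\sum_fP_f^\natural(x+f)=c,\quad\text{for all $x\in\bR^N$}.
\end{equation}
If all invariants are constant, then $P_f^\natural=P_f(0)=0$, and $c=0$. This proves (ii).

\subsection{Spheres}
Write $Q(x)=\langle x,x\rangle$ for a symmetric bilinear form. Since this form is non-degenerate, $F$ is $Q$-spherical if and only if $Q$ agrees with an affine function on $F$. If it does not, there are real numbers $c_f$ with
\[
\sum_fc_f=0,\qquad\sum_fc_ff=0,\qquad\sum_fc_fQ(f)=1.
\]
Then $(c_fQ)_f$ is a homogeneous relation of value $1$.

Now let $F$ be $Q$-spherical. After a translation, $Q(f)=\kappa$ for all $f\in F$. Consider a relation with value $c$. The invariants of $\SO(Q)$ are the polynomials in $Q$, so $P_f^\natural=\phi_f\circ Q$ with $\phi_f(0)=0$. Define
\[
\Phi(t,x)=\sum_f\phi_f\big(t+2\langle x,f\rangle\big)-c,\quad\text{for $t\in\bR$ and $x\in\bR^N$}.
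\]
Let $\Delta$ be the Laplacian of $Q$ in the variable $x$, normalized by $\Delta Q=2N$. By \eqref{invariant}, and because all points of $F$ satisfy $Q(f)=\kappa$, we have
\begin{equation}\label{wave}
\Phi(Q(x)+\kappa,x)=0\qquad\text{and}\qquad\Delta\Phi=4\kappa\,\partial_t^2\Phi.
\end{equation}
Both properties are preserved by $x\mapsto\gamma x$. So they hold for the polynomial $\Phi^\natural$ obtained by applying \eqref{reynolds} in the variable $x$.

Suppose that $\Phi^\natural\neq0$, and let $\sum_ja_jt^{d-2j}Q(x)^j$ be its homogeneous part of top degree in $(t,x)$. The first identity in \eqref{wave} says that $t-Q(x)-\kappa$ divides $\Phi^\natural$. Hence $Q$ divides the top part, that is, $a_0=0$. The top part also satisfies the second identity. As $\Delta Q^{j+1}=2(j+1)(2j+N)Q^j$, this means that
\[
2(j+1)(2j+N)\,a_{j+1}=4\kappa(d-2j)(d-2j-1)\,a_j.
\]
So all $a_j$ vanish, which is absurd. Therefore $\Phi^\natural=0$, and $c=-\Phi(0,0)=-\Phi^\natural(0,0)=0$. This proves (iii). \qed

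\section{Appendix II: Examples of U-groups}

\begin{lemma}
The groups in Theorem \ref{sl} are U-groups without non-constant invariant polynomials.
\end{lemma}

\begin{proof}
The unipotents in $\Gamma$ generate an infinite normal subgroup of $\Gamma$. Its Zariski closure is an infinite normal subgroup of the almost simple group $\SL_N(\bC)$ or $\Sp_N(\bC)$, so it is the whole group. Both groups are transitive on $\bC^N\setminus\{0\}$. This gives irreducibility and the absence of invariants.
\end{proof}

\begin{lemma}
For $d\geq2$, the images of $\SL_d(\bZ)$ under the two actions in Theorem \ref{mat} are U-groups, and they are irreducible over $\bC$.
\end{lemma}

\begin{proof}
The elementary matrices generate $\SL_d(\bZ)$ and act unipotently in every algebraic representation. Moreover, $\SL_d(\bZ)$ is Zariski dense in $\SL_d(\bC)$, whose adjoint and symmetric square representations are irreducible.
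\end{proof}

\begin{lemma}
If $Q$ is non-degenerate and isotropic and $N\geq3$, then $\SO(Q)(\bZ)$ is a U-group which is Zariski dense in $\SO(Q)$.
\end{lemma}

\begin{proof}
The Lie algebra of $\SO(Q)$ is spanned by the maps $u\wedge v:x\mapsto\langle v,x\rangle u-\langle u,x\rangle v$. Choose isotropic vectors $e,e'\in\bQ^N$ with $\langle e,e'\rangle=1$. Their orthogonal complement $W\subset\bQ^N$ is non-zero and non-degenerate. For $w\in W$, the maps $e\wedge w$ and $e'\wedge w$ are rational and nilpotent. So suitable non-zero multiples of them exponentiate to unipotent elements of $\SO(Q)(\bZ)$, and they lie in the Lie algebra of the Zariski closure of the group generated by the unipotents. We have
\[
[e\wedge w,\,e'\wedge w']=\langle w,w'\rangle\,e'\wedge e-w\wedge w',\quad\text{for $w,w'\in W$}.
\]
Taking $w=w'$ with $Q(w)\neq0$ shows that this Lie algebra contains $e'\wedge e$, and then it contains every $w\wedge w'$. So the Zariski closure is the connected group $\SO(Q)(\bC)$, which is irreducible on $\bC^N$ for $N\geq3$.
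\end{proof}

\end{document}
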